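\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{$4$-choosability of planar graphs with forbidden chorded cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berikkyzy et al.\ proved, for each $\ell\in\{5,6,7\}$, that a planar graph with no chorded $\ell$-cycle can be colored from lists of size four, provided that adjacent lists share at most two colors.
Zhu later removed the restriction on the graph.
We remove the restriction on the lists and extend the range: for each $\ell\in\{5,6,7,8\}$, every planar graph with no chorded $\ell$-cycle is $4$-choosable.
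In particular, planar graphs without $8$-cycles are $4$-choosable.
The corresponding statement is false for every $\ell\ge17$.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-choosable} if it can be properly colored from any lists of $k$ colors assigned to its vertices.
It is \emph{$(k,s)$-choosable} if this is possible whenever adjacent lists share at most $s$ colors.
Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{thomassen}, and Voigt~\cite{voigt} found one that is not $4$-choosable.
A cycle is \emph{chorded} if it has a chord, and \emph{doubly-chorded} if it has at least two.

\begin{theorem}[Berikkyzy, \emph{et al.}~\cite{source}]\label{thm:source}
A planar graph is $(4,2)$-choosable if it has no chorded $\ell$-cycle for some $\ell\in\{5,6,7\}$, or if it has no doubly-chorded cycle of length $6$ or $7$.
\end{theorem}

Theorem~\ref{thm:source} was a step toward a question of Kratochv\'il, Tuza, and Voigt~\cite{ktv}, which has since been answered.

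\begin{theorem}[Zhu~\cite{zhu}]\label{thm:zhu}
Every planar graph is $(4,2)$-choosable.
\end{theorem}

Theorem~\ref{thm:zhu} leaves open whether the graphs in Theorem~\ref{thm:source} can be colored from arbitrary lists of size four.
The closest results of this kind are the following.

\begin{theorem}
Excluding any one of the following makes a planar graph $4$-choosable:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[-] $4$-cycles (Lam, Xu, and Liu~\cite{lam}).
\item[-] $5$-cycles (Wang and Lih~\cite{wang}).
\item[-] $6$-cycles (Fijav\v{z}, Juvan, Mohar, and \v{S}krekovski~\cite{fijavz}).
\item[-] $7$-cycles (Farzad~\cite{farzad}).
\item[-] Chorded $4$-cycles (Deng and Zhu~\cite{deng}).
\item[-] Chorded $6$-cycles (Hu, Huang, Wang, and Wu~\cite{hu}).
\end{itemize}
\end{theorem}

We show that no case of Theorem~\ref{thm:source} needs separated lists, and we add the length $8$.

\begin{theorem}\label{thm:main}
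Excluding any one of the following makes a plane graph $4$-choosable:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[-] Chorded $5$-cycles.
\item[-] Chorded $6$-cycles.
\item[-] Chorded $7$-cycles.
\item[-] Chorded $8$-cycles.
\item[-] Doubly-chorded cycles of lengths $6$ and $7$.
\end{itemize}
In each case, every proper precoloring of two vertices on a common face extends to a coloring from the lists.
\end{theorem}

The $4$-choosability in the second case is the result of~\cite{hu}.
To our knowledge the other four cases are new, as is the following consequence.

\begin{corollary}
Every planar graph without $8$-cycles is $4$-choosable.
\end{corollary}

Sections~\ref{sec:overview} and~\ref{sec:reducible} contain the tools shared by all cases.
Section~\ref{sec:5} treats chorded $5$-cycles, Section~\ref{sec:6} treats chorded $6$-cycles and the doubly-chorded case, and Section~\ref{sec:78} treats lengths $7$ and $8$.
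In Section~\ref{sec:conclusion} we observe that excluding chorded $\ell$-cycles does not suffice when $\ell\ge17$.
We do not settle the lengths $9\le\ell\le16$.

\subsection{Preliminaries and Notation}

Graphs are finite and simple, and colors are real numbers.
We write $d(v)$ for the degree of a vertex and $|f|$ for the length of a face.
The terms $k$-vertex, $k^+$-vertex, $k$-face, and $k^+$-face have their usual meanings.
Two faces are \emph{adjacent} if they share an edge.
We use two classical results.

\begin{theorem}[Borodin~\cite{borodin}; Erd\H{o}s, Rubin, and Taylor~\cite{ert}]\label{thm:ert}
Let $T$ be a connected graph on at least two vertices, with lists satisfying $|L(t)|\ge d_T(t)$.
If $T$ has no $L$-coloring, then equality holds at every vertex and every block is a complete graph or an odd cycle.
Moreover, there is a set $C_B$ for each block $B$ such that each $L(t)$ is the disjoint union of the sets $C_B$ with $t\in B$.
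\end{theorem}

\begin{theorem}[Thomas and Yu~\cite{ty}; Sanders~\cite{sanders}]\label{thm:tutte}
Let $C$ be the outer cycle of a $2$-connected plane graph $D$.
Any three edges of $C$ lie on a cycle $C'$ such that each component of $D-V(C')$ has at most three neighbors on $C'$, and at most two if it meets $C$.
\end{theorem}

\section{Overview of Method}\label{sec:overview}

As in~\cite{source,farzad}, we use discharging and group adjacent $3$-faces into clusters.
As in~\cite{source,deng}, we precolor a few vertices in order to eliminate small cuts.
For lengths $7$ and $8$ there is an obstacle: with arbitrary lists, a precolored triangle need not extend.
We describe all the exceptions and carry them through the induction.

A \emph{rooted graph} $(G,R)$ is a plane graph $G$ with an independent set $R$ of \emph{roots} on its outer face.
The other vertices are \emph{free}.
A nonempty set $X$ of free vertices is \emph{reducible} if, for all lists of size four on $X$, every assignment of colors to $V(G)\setminus X$ extends to $X$ with no conflict on an edge meeting $X$.
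The rooted graph is \emph{irreducible} if it has a free vertex and no reducible set.
In that case every free vertex has degree at least four.
A free $4$-vertex is \emph{low}, and all other vertices are \emph{high}.
We always count roots as $6^+$-vertices.

\begin{definition}
A \emph{sun} is a rooted graph with three roots, called its \emph{corners}, built as follows.
The \emph{basic sun} has corners $x,y,z$, a triangle $abc$, and edges $ax,ay,by,bz,cz,cx$.
From a sun with corners $x,y,z$ we obtain a sun with corners $w,y,z$ by adding a new vertex $w$ and the edges $xw,xy,xz$.
\end{definition}

\begin{lemma}\label{lem:sun}
For any lists of size four on the free vertices of a sun, at most one coloring of the corners fails to extend.
Any two corners are joined by paths of lengths $2$, $3$, and $4$ through free vertices, and by a path of length $5$.
The paths of length at least $3$ can be chosen to have chords.
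\end{lemma}

\begin{proof}
In the basic sun, failure requires that $a,b,c$ be left with the same two colors.
This pair is then $L(a)\cap L(b)\cap L(c)$, and the color of $y$ is the third element of $L(a)\cap L(b)$.
The other corners are determined in the same way.
The paths are $xay$, $xaby$, $xcaby$, and $xczbay$.

After an extension, failure requires that $y$ and $z$ have their bad colors and that only the bad color remain at $x$.
This determines the color of $w$.
The paths from $y$ to $w$ are $yxw$ and the old $y$--$x$ paths of lengths $2,3,4$ followed by $xw$.
\end{proof}

We call the color of a corner in the failing coloring its \emph{forbidden color}, choosing it arbitrarily if no coloring fails.

\begin{theorem}\label{thm:rooted}
Let $(G,R)$ be irreducible.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] If $G$ has no chorded $5$-cycle and $|R|=4$, then $G$ has at most two free vertices.
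\item[(b)] If $G$ has no chorded $6$-cycle, or has no doubly-chorded cycle of length $6$ or $7$, then $|R|\ne3$.
\item[(c)] If $G$ has no chorded $\ell$-cycle, where $\ell\in\{7,8\}$, and $|R|=3$, then $(G,R)$ is a sun.
\end{itemize}
\end{theorem}

By planarity, two free vertices have at most two common neighbors in $R$.
So the graphs allowed in~(a) have either one free vertex, adjacent to all four roots, or two adjacent low vertices with two common roots and one private root each.
Thus no root is isolated in~(a) or~(c).
Since isolated roots may always be added, each part also rules out irreducible graphs with fewer roots.

Theorem~\ref{thm:main} follows.
In a minimal counterexample, take the two precolored vertices as roots and delete any edge between them; the result is irreducible with two roots.

From now on, $(G,R)$ is a counterexample to one part of Theorem~\ref{thm:rooted} with the fewest free vertices.

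\begin{lemma}\label{lem:roots}
Every root has at least two neighbors.
\end{lemma}

\begin{proof}
Suppose that the root $w$ has at most one.
Let $x$ be its neighbor, or any free vertex on the outer face if $w$ is isolated.
Delete $w$, make $x$ a root, and delete the edges between roots, obtaining $G_1$.

In~(b) and~(c), $G_1$ has a free vertex because $d_G(x)\ge4$.
By minimality we are in~(c) and $G_1$ is a sun.
If $x$ had at most two neighbors in $R$, it could avoid its forbidden color, and the free vertices of $G$ would form a reducible set.
So $x$ is adjacent to all of $R$ and $G$ is a sun, a contradiction.

In~(a), $G_1$ has exactly two free vertices.
Their two common roots are not adjacent in $G$, by planarity when $x$ is one of them.
Since $d_G(x)\ge4$, some edge of $G$ joins a common root to a private root.
This creates a chorded $5$-cycle.
\end{proof}

Let $G^+$ be obtained by adding an outer cycle of \emph{root edges} through $R$.
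A \emph{curve} is a simple closed curve that avoids the outer face and meets edges only at their ends or by running along them.
If a curve has vertices inside, they form an irreducible graph rooted at the vertices of the curve.
In cases~(a) and~(b), minimality and Lemma~\ref{lem:roots} therefore show that $H=G^+$ has the following property.
\begin{itemize}
\item[$(*)$] A curve through at most three vertices has no vertex inside, unless it passes through all of $R$.
\end{itemize}
In case~(c) we will construct a different graph $H$ with this property.
When $|R|=3$ and $H\ne K_4$, property~$(*)$ says that $H$ is $4$-connected.

A \emph{tree at} an inner face $f$ is built from $f$ by attaching inner faces one at a time, each along an edge of the current boundary with an end on $f$, without ever using all the faces around a vertex of $f$.

\begin{lemma}\label{lem:faces}
Let $H$ satisfy $(*)$ and have minimum degree at least four.
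\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] Every triangle bounds a face. Inner faces are induced cycles, and two of them meet in at most a vertex or an edge.
\item[(ii)] If inner faces $g,h$ contain $v$, and an edge joins $s\in g\setminus h$ to $t\in h\setminus g$, then $vst$ bounds a face.
\item[(iii)] A tree at $f$ is bounded by a cycle of length $2+\sum(|g|-2)$, summed over its faces, with a chord for each attached face.
The only exception is when $f$ and two attached faces are the three neighbors of an unused triangular face; this requires at least four attached faces.
\end{itemize}
\end{lemma}

\begin{proof}
Parts~(i) and~(ii) follow by applying $(*)$ to the curve through the faces and edges in question.

For~(iii), suppose that $g$ is attached along $e$ and meets an earlier face $h$ at a vertex $w\notin e$.
If $g$ and $h$ share a vertex of $f$, then by~(i) the face $g$ completes the ring of faces around a vertex of $f$, which is not allowed.
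Otherwise take $v\in f\cap g$ and $u\in f\cap h$.
The curve through $u,v,w$ shows that $uvw$ is a face adjacent to $f,g,h$, and it is unused by the previous case.
Since $d(u),d(v)\ge4$, neither $g$ nor $h$ is adjacent to $f$, so two more faces have been attached.
\end{proof}

Whenever we say that some faces \emph{give} a cycle, we are using~(iii).

\section{Reducible Configurations}\label{sec:reducible}

Let $T$ be a connected set of at least two low vertices.
A \emph{weighting} of $T$ is a real function $\omega$ on $T$ with sum zero on every block of $G[T]$.
For $v\notin T$, let $\lambda(v)$ be the total weight of the neighbors of $v$ in $T$.

\begin{lemma}\label{lem:weight}
If a coloring $\phi$ of the vertices outside $T$ does not extend to $T$, then
\[
\sum_{v\notin T}\lambda(v)\phi(v)=\sum_{t\in T}\omega(t)\sum_{c\in L(t)}c.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ert}, $L(t)$ is the disjoint union of the colors on the outside neighbors of $t$, which are distinct, and the sets $C_B$ with $t\in B$.
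Add these colors, multiply by $\omega(t)$, and sum over $t$.
The contribution of each $C_B$ vanishes.
\end{proof}

We use the lemma as follows.
Suppose that we color some vertices outside $T$ greedily, and that one of them has $\lambda\ne0$.
If the last such vertex avoids one extra color, then $T$ can be colored at the end.
We say that $T$ is \emph{postponed}.
A postponed set costs each neighbor at most one color, and costs nothing to a vertex with $\lambda=0$.
Several sets can be postponed at once if they are disjoint and no edge joins two of them.

\begin{lemma}
Each of the following induced subgraphs on free vertices is reducible.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(C1)] A $2$-connected graph on low vertices that is neither complete nor an odd cycle.
\item[(C2)] A vertex $v$ and a tree on at least two low vertices that contains an odd number of neighbors of $v$ and misses at most two of them.
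\item[(C3)] A $4$-wheel whose center and one rim vertex are low, and whose other vertices have degree at most five.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:ert} gives (C1).
For (C2), postpone the tree with weights $\pm1$; then $\lambda(v)$ is odd.

For (C3), we may assume that the low rim vertex $q$ has three available colors and the other rim vertices have two.
It suffices to color the rim with a repeated color or with a color missing from the list of the center.
This is possible if two opposite vertices share an available color.
Otherwise $q$ and its opposite have five colors together, so some rim vertex has a missing color.
If a vertex other than $q$ has one, use it and color the rim greedily, ending at $q$.
If only $q$ has one, using it costs the other vertices nothing.
\end{proof}

\section{No Chorded 5-Cycle}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}(a)]
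We work in $H=G^+$.
Minimality gives a second property.
\begin{itemize}
\item[$(**)$] Inside a curve through at most four vertices, one of them free, there are at most two vertices, and they are low.
\end{itemize}
An inner face containing a root edge is \emph{open}.
We reserve the term $k$-face for the other inner faces, and call $5^+$-faces and open faces \emph{big}.
No $3$-face is adjacent to a $4$-face, and no three $3$-faces are consecutive around a vertex.

Give each vertex charge $-12$ and each face charge $6(|f|-2)$.
By Euler's formula the sum is $-24$.
\begin{itemize}
\item[(R1)] A $3$-face, $4$-face, or $5^+$-face sends $2$, $3$, or $4$, respectively, to each of its vertices. An open face sends $4$ to each of its free vertices.
\item[(R2)] A low vertex $v$ returns $1$ to each incident big face that is not adjacent at $v$ to a $3$-face. A $5$-vertex returns $1$ to each incident big face. A $6^+$-vertex returns $2$ to each face that sent it $4$.
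\end{itemize}
Now all free vertices are nonnegative.
A low vertex on exactly one $3$-face has charge $1$, and a $5$-vertex on $t$ $3$-faces has charge $3-t$.
Following~\cite{source}, call a negative face \emph{needy}.
A needy face is a $5$-face of one of two types.
An \emph{A-face} has five low vertices.
A \emph{B-face} has charge $-1$, four low vertices, and one $5$-vertex, its \emph{head}.

If an edge of a needy face $f$ lies on a $3$-face, the third vertex of that $3$-face is the \emph{apex} of the edge.
By Lemma~\ref{lem:faces}(ii), it has no other neighbor on $f$.
Apexes of A-faces are high by (C1), and apexes of the two edges at a head are high by (C2).
In particular, two B-faces with head $v$ are not separated at $v$ by a single $3$-face.
Nor are they adjacent, since their low vertices would induce a path containing three neighbors of $v$.

\begin{itemize}
\item[(R3)] Let $x$ be a vertex of an A-face $f$.
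If $x$ lies on exactly one $3$-face and this is adjacent to $f$, then $x$ sends $1$ to $f$.
If both edges of $f$ at $x$ have apexes $p,p'$, then the face opposite to $f$ at $x$ sends $1$ to $f$ along the \emph{link} $pxp'$.
\item[(R4)] Let $f=vabcd$ be a B-face with head $v$.
If $v$ lies on at most two $3$-faces, then $v$ sends $1$ to $f$.
Otherwise, label $f$ so that $vdp$ is the $3$-face that is adjacent to no other $3$-face at $v$.
The big face on $vp$ sends $1$ to $f$ along the \emph{link} $vp$.
If both $v$ and $p$ call for this link, it is used only once, and $d$ makes the other payment.
\end{itemize}

\begin{claim}\label{clm:mutual}
If $d$ makes a payment in (R4), then $d$ lies on only one $3$-face.
\end{claim}

\begin{proof}
Let the two B-faces be $vabcd$ and $pa'b'c'd$.
A second $3$-face at $d$ would be $dcc'$.
By Lemma~\ref{lem:faces}(ii), the only edges between the two faces are then $vp$ and $cc'$.
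Postpone their seven low vertices, with weights $1,-1,1,-1$ on $d,c',b',a'$ and zero elsewhere.
Then $\lambda(v)=1$ and $\lambda(p)=0$, so we can color $v$ and then $p$.
\end{proof}

Suppose that a head $v$ is negative after (R4).
Then $v$ lies on two B-faces $f=vabcd$ and $f'=va'b'c'd'$, and on $3$-faces $van$ and $va'n$.

\begin{claim}\label{clm:twoB}
The vertex $n$ is a $6^+$-vertex.
Either one of $a,a'$ lies on only one $3$-face, or one of $ab,a'b'$ has a high apex.
\end{claim}

\begin{proof}
The apex $n$ is high.
If it is a $5$-vertex, postpone $a'b'c'd'$ with alternating weights, so that $\lambda(n)\ne0=\lambda(v)$, and color $n,a,v$ in this order.

If the second statement fails, then $ab$ and $a'b'$ have low apexes $q$ and $q'$.
We show that $T=\{a,b,c,d,q\}$ and $T'=\{a',b',c',d',q'\}$ are disjoint and nonadjacent.
By Lemma~\ref{lem:faces}(ii), no edge joins $f-v$ to $f'-v$.
If $q$ and $q'$ were equal or adjacent, the same lemma, applied to the faces containing $naq$ and $na'q'$, would make $naq$ a third $3$-face at $a$.
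If $q$ had a neighbor $y$ on $f'-v$, then the curve formed by $vaqy$ and an arc through $f'$ would separate $n$ from $b,c,d$, contrary to $(**)$.
The same holds for $q'$.

Postpone $T$ and $T'$, with weight $1$ on $a,a'$, weight $-1$ on $q,q'$, and zero elsewhere.
Then $v$ loses at most three colors, a contradiction.
\end{proof}

\begin{itemize}
\item[(R5)] Let $v$ be as above. If $a$ or $a'$ lies on only one $3$-face, one such vertex sends $1$ to $v$.
Otherwise, say $ab$ has a high apex $q$; the face opposite to $f$ at $a$ sends $1$ to $v$ along the \emph{link} $naq$.
\end{itemize}

A low vertex that pays under (R3)--(R5) lies on a single $3$-face.
That face has, respectively, one high vertex, two $5$-vertices, or a $5$-vertex and a $6^+$-vertex.
So the vertex pays only once, and all free vertices end nonnegative.
So do all B-faces.

A vertex $x$ of an A-face $f$ accounts for $1$ under (R2) or (R3), unless it lies on two adjacent $3$-faces.
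In that case one of them contains an edge $xx'$ of $f$, and $x'$ does not lie on two adjacent $3$-faces.
Hence at least two vertices of $f$ account for $1$, and $f$ ends nonnegative.

It remains to check the faces that pay along links.
A link joins consecutive high vertices of such a face and is used once.
The edge at an end of a link lies on a $3$-face whose third vertex is low, unless that end is the $6^+$-vertex $n$ of (R5).
If $v$ is the head of a link of length one on $h$, then the other edge of $h$ at $v$ lies on a $3$-face with the high apex of $va$.
So $v$ is not an end of a second link on $h$.

A $6^+$-face ends nonnegative, since each of its high vertices returned at least $1$.

\begin{claim}
Every $5$-face $h$ that pays along a link ends nonnegative.
\end{claim}

\begin{proof}
Let $h$ have $m\ge2$ high vertices.
If it had $m$ links, one of them would have length one, and its head would end two links.
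So $h$ has at most $m-1$ links.
If $h$ ends negative, then it has exactly $m-1$, and all its high vertices are $5$-vertices.
In particular, no link comes from (R5).

Consider a link with ends $p,p'$ serving a needy face $f$, where $p'$ is the head if $f$ is a B-face.
The low vertices of $f$ have a weighting with $\lambda(p)\ne0=\lambda(p')$.
For a B-face, use alternating weights.
For an A-face, put $1$ and $-1$ on the two neighbors of $p'$.
If $m=2$, postpone these vertices and color the other $p$--$p'$ path of $h$ in order from $p$ to $p'$.
Each vertex loses at most three colors, a contradiction.

So some vertex $p$ ends two links and is the head of neither.
Write $h=ps_1x_1x_2s_2$, and let $f_i$ be the face served by the link containing $ps_i$; it meets $h$ only in $s_i$.
Suppose that $f_1$ and $f_2$ intersect or are joined by an edge.
Then a curve through $h,f_1,f_2$ with at most four vertices separates $p$ from $x_1,x_2$.
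If a link has length two, one of $x_1,x_2$ is high.
Otherwise $s_1$ is a head, and $x_1$ is adjacent to a high apex of $f_1$, which is off the curve because $s_1s_2$ is not an edge.
Either way both sides contain a high vertex, contrary to $(**)$.

Hence we can postpone the low vertices of both $f_1$ and $f_2$.
Color $p$, which has only one neighbor outside these faces, and then any heads of $f_1$ and $f_2$.
This is again a contradiction.
\end{proof}

An open face $f$ has at most one more link than it has free high vertices, so it ends with at least $2(|f|-2)-1\ge1$.
Equality requires that $f$ be a triangle with a link through a low vertex.
Each root lies on an inner face that is not open, so it ends with at least $-10$.
The outer face keeps $12$.
The total is thus at least $4-40+12=-24$, and equality holds throughout.
So each root has exactly two neighbors, which are low and lie on a $3$-face with it.
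These neighbors form a $4$-cycle, contrary to (C1).
\end{proof}

\section{No Chorded 6-Cycle}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}(b)]
We work in $H=G^+$, with open faces and $k$-faces as in Section~\ref{sec:5}.
Here a face is \emph{big} if it is open or a $6^+$-face.
Under either hypothesis, no tree of faces has lengths $\{3,3,3,3\}$, $\{3,3,4\}$, or $\{3,3,5\}$.
Call a low vertex \emph{special} if its faces have lengths $3,4,5,4$ in cyclic order.
Special vertices give doubly-chorded $7$-cycles, so they occur only under the first hypothesis.
No two are consecutive on a $5$-face, since a $4$-face is adjacent to at most one $3$-face.

Give each vertex charge $-6$ and each face charge $3(|f|-2)$, for a sum of $-12$.
\begin{itemize}
\item[(R1)] Each $k$-face shares its charge equally among its vertices, except that a $5$-face first sends $2$ to each special vertex and shares the rest among the others.
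An open face sends $2$ to each of its free vertices and $\frac12$ to each of its roots.
\end{itemize}
Thus $3$-faces send $1$, $4$-faces send $\frac32$, $5$-faces send at least $\frac53$, and big faces send at least $2$ to free vertices.
A $5$-vertex lies on at most three $3$-faces, so free high vertices are nonnegative.
So are low vertices on no $3$-face.

A low vertex on exactly one $3$-face is nonnegative if it lies on a big face.
If it does not, then under the first hypothesis it is special.
Under the second it lies on at most one $4$-face and receives at least $1+\frac32+2\cdot\frac95>6$.
A low vertex on at least two $3$-faces lies only on $3$-faces and big faces.

So a negative free vertex is the low \emph{center} of a \emph{fan} of three $3$-faces, and lacks at most $1$, or of a \emph{wheel} of four, and lacks $2$.
By the excluded trees, all faces adjacent to a fan or wheel are big.
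Hence each of its other free vertices $v$ now has charge at least $d(v)-4$.
\begin{itemize}
\item[(R2)] A high vertex sends $\frac12$ to a center for each $3$-face that they share.
As an exception, a $5$-vertex on three such $3$-faces sends $\frac12$ to each of its two centers, unless one of them belongs to a wheel containing a low triangle.
In that case it sends $1$ to this center and nothing to the other.
\end{itemize}
A $5$-vertex sends at most $1$, and a free $6^+$-vertex sends at most $d(v)/3\le d(v)-4$.

\medskip\noindent\textit{Case 1: a wheel.}
By (C1), at least two rim vertices are high.
If all four are high, the center receives at least $2$.
If exactly three are high, one is a $6^+$-vertex by (C3), and the same holds.
If exactly two are high, they are either opposite, and hence $6^+$-vertices by (C2), or adjacent, so that the wheel contains a low triangle.
Either way each sends $1$.

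\medskip\noindent\textit{Case 2: a fan with center $c$ and path $p_1p_2p_3p_4$.}
Each of $p_2,p_3$ sends at least $\frac12$ if it is high.
Suppose that $c$ receives less than $1$.
By symmetry, $p_3$ is low and $p_2$ is low or a $5$-vertex.
If $p_2$ is low, then $p_1$ and $p_4$ are high by (C1); otherwise $p_1$ is high by (C2).
So we may assume that $p_1$ is high and sends nothing.
Then $p_1$ is a $5$-vertex with exactly two neighbors in a low triangle $T$ of a wheel.

The wheel has paths of length $2$ from $p_1$ to each of its other vertices.
The fan has paths of lengths $3$ and $4$ from $p_1$ to each of its other vertices, with at least one and three chords, respectively.
The neighbors of $p_1$ in the wheel are not in the fan, by Lemma~\ref{lem:faces}(i).
So a second common vertex, or an edge joining the fan to the wheel away from $p_1$, would violate both hypotheses.

Postpone $T$ with $\lambda(p_1)\ne0$, and postpone $cp_3$ with weights $\pm1$.
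For the latter, $\lambda(p_1)\ne0=\lambda(p_2)$.
We can now color $p_1$ and then $p_2$, a contradiction.

\medskip
Thus all free vertices and inner faces end nonnegative.
Each root keeps at least $\frac12$ from each of at least three inner faces, and the outer face keeps $3$.
The total is at least $3-3\cdot\frac92>-12$, a contradiction.
\end{proof}

\section{No Chorded 7-Cycle or No Chorded 8-Cycle}\label{sec:78}

In this section we prove Theorem~\ref{thm:rooted}(c).
Fix $\ell\in\{7,8\}$.

\subsection{Suns}

Consider plane graphs $H$ on subsets of $V(G)$, with outer triangle $R$ and at least one free vertex, in which some inner triangular faces are marked.
We require that $G$ be recovered from $H$ by drawing a sun in each marked face and deleting the root edges and some edges of marked faces.
The graph $G^+$ is one example.
Choose $H$ with the fewest vertices, and refer to its marked faces as suns.
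By Lemma~\ref{lem:sun}, no two suns are adjacent.

\begin{claim}
The graph $H$ satisfies $(*)$ and is $4$-connected.
\end{claim}

\begin{proof}
Suppose that a curve violates $(*)$.
Reroute it along edges so that it avoids the interiors of suns.
By the minimality of $G$, the part of $G$ inside it is a sun.
In particular, the curve has three vertices, and no curve through fewer vertices has a vertex inside.
So the inside can be replaced by one marked triangle, contrary to the choice of $H$.

If $H=K_4$, then it has at most one sun, and some root has at most one neighbor in $G$.
This contradicts Lemma~\ref{lem:roots}.
\end{proof}

Subdivide every edge of a sun that is not an edge of $G$ by a \emph{dummy} vertex.
Face lengths count dummy vertices, but $V(H)$ does not include them.
An unmarked inner face containing a root edge is \emph{open}.
When $\ell=8$, a \emph{cap} is a face $xyw$ of $H$ such that $xy$ lies on an adjacent sun and $xw,yw\in E(G)$.
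We reserve the term $k$-face for inner faces other than suns, caps, and open faces.

\begin{claim}\label{clm:caps}
Every inner face adjacent to a sun is open, a cap, or an $\ell^+$-face.
A sun has at most one cap, and the other two faces adjacent to a cap are open or $7^+$-faces.
\end{claim}

\begin{proof}
Let $g$ be an inner face, not open, that shares $xy$ with a sun $xyz$.
Replacing dummy vertices by free vertices of their suns, the rest of the boundary of $g$ becomes a path of $G$, of some length $q\ge2$, avoiding $z$.
By Lemma~\ref{lem:sun}, there are chorded cycles of lengths $q+3,q+4,q+5$, and also $q+2$ if $xy\in E(G)$.
So $|g|\ge\ell$, unless $\ell=8$ and $q=2$.

Two caps on $xy$ and $xz$, together with a $y$--$z$ path of length $4$, form a chorded $8$-cycle.
Finally, let $xyw$ be a cap.
If the face across $xw$ is a sun, or is not open and has length at most $6$, it supplies an $x$--$w$ path of length between $2$ and $5$.
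This path avoids $y$ and $z$, since $d_H(x)\ge4$.
With $wy$ and a path in the sun $xyz$, it forms an $8$-cycle with chord $xw$.
\end{proof}

We now choose at most one \emph{spare} corner in each sun; initially there are none.
For a corner $v$ of a sun $P$ other than its spare corner, let $d_P(v)$ be the number of corners of $P$ adjacent to $v$ in $G$, not counting the spare corner of $P$.
Call $v$ an \emph{ear} of $P$ if $d_P(v)=0$.
Repeat the following step as long as possible: if a free vertex $x$ with $d_H(x)=4$ is an ear of one sun and has $d_P(x)=2$ in another sun $P$, make $x$ the spare corner of $P$.

For a free vertex $v$ of $H$ that is not spare, let $d^*(v)$ be the number of its $G$-neighbors in $V(H)$ that are not spare, plus the number of suns at $v$.

\begin{claim}\label{clm:effective}
Let $X$ be a nonempty set of free vertices of $H$, none of them spare.
Suppose that every coloring of the other non-spare vertices of $H$ extends to $X$, for any lists, so that every sun meeting $X$ has a corner in $X$ avoiding its forbidden color.
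Then $G$ has a reducible set.
\end{claim}

\begin{proof}
Start with the suns meeting $X$.
Whenever a selected sun has a spare corner, select that corner and the other sun containing it.
We show that $X$, the selected corners, and the free vertices of the selected suns form a reducible set.

Color $X$, and then the selected corners in the reverse of the order in which they became spare.
Such a corner has at most two colored neighbors, so it can also avoid its forbidden color in the sun of which it is an ear.
Now the coloring extends into every selected sun.
\end{proof}

Thus each sun at $v$ may be treated as a single colored neighbor of $v$.
It follows that $d^*\ge4$, and that Section~\ref{sec:reducible} applies with degrees measured by $d^*$.
From now on, \emph{low} means $d^*=4$.

\subsection{Discharging}

Call suns and $3$-faces \emph{filled}, and call all other faces \emph{gaps}.
Let $m(v)$ be the number of gaps at $v$.
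A \emph{run} at $v$ is a maximal sequence of consecutive filled faces around $v$.
By Claim~\ref{clm:caps}, a run is a single sun or consists of $3$-faces.
A \emph{cluster} is a maximal set of $3$-faces connected by adjacency.
A $4$-face is \emph{active} if it is adjacent to a $3$-face.
A free vertex of $H$ is \emph{enclosed} if all but at most one of its faces are $3$-faces or $4$-faces.

\begin{claim}\label{clm:quad}
An active $4$-face $Q$ has at most $\ell-6$ enclosed vertices.
\end{claim}

\begin{proof}
At each enclosed vertex of $Q$, discard one face: the one that is not a $3$-face or $4$-face if it exists, and otherwise one that is not adjacent to $Q$.
The remaining faces other than $Q$ form one or two chains starting next to $Q$.
Call the first face of a chain a \emph{parent} and the second its \emph{child}.
Any set of parents, with some of their children, forms a tree at $Q$.
The exception in Lemma~\ref{lem:faces}(iii) does not arise, because no $3$-face adjacent to $Q$ is discarded.
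Two enclosed vertices yield at least three parents and children in total, and three yield at least four.

Let $\ell=7$, with two enclosed vertices.
A $4$-face parent gives a $7$-cycle with $Q$ and an adjacent $3$-face, and so does a $4$-face child of a $3$-face.
Otherwise $Q$ and three $3$-faces give one.

Let $\ell=8$, with three enclosed vertices.
There are at least two parents, and at most one is a $4$-face.
If two parents are $3$-faces, we can attach either two $3$-faces and a $4$-face or four $3$-faces, giving an $8$-cycle.
So there are exactly two parents, one of each length.
The $4$-face parent contains an enclosed vertex that is not on the other parent, so it has a child.
These two faces, with the other parent if the child is a $3$-face, give an $8$-cycle with $Q$.
\end{proof}

Give each vertex, including each dummy vertex, charge $-28$, and give each face charge $14(|f|-2)$.
The sum is $-56$.
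The faces of a cluster pool their charge.
For $k\in\{5,6\}$, a $k$-face is adjacent to at most $\ell-k-1$ $3$-faces, so every gap can afford the following rule.

\begin{itemize}
\item[(R1)] Gaps send charge to their vertices.
\begin{itemize}
\item[(a)] A $7$-face sends $10$ to each vertex, and an $8^+$-face sends $10.5$. Open faces and the outer face send $10.5$ to each vertex other than a root.
\item[(b)] A cap sends $\frac{14}3$ to each of its vertices in $H$, and $10.5$ to its dummy vertex if it has one.
\item[(c)] A $6$-face sends $10$ to the ends of an edge shared with a $3$-face, and $9$ to its other vertices.
\item[(d)] A $5$-face sends $7$ to each vertex. If it is adjacent to $j\ge1$ $3$-faces, it sends a further $3/j$ to each end of each shared edge.
\item[(e)] An inactive $4$-face sends $7$ to each vertex. An active $4$-face sends $10$ to each enclosed vertex and shares the rest equally among the others.
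\end{itemize}
\end{itemize}
By Claim~\ref{clm:quad}, every payment is at least $4$, and at least $6$ when $\ell=7$.

\begin{claim}\label{clm:income}
Under (R1), a free vertex $v$ of $H$ receives at least $10$, $20$, $24$, or $28$ when $m(v)$ is $1$, $2$, $3$, or at least $4$, respectively.
If $\ell=8$ and $v$ lies on a sun, then $20$ and $24$ improve to $21$ and $25$.
\end{claim}

\begin{proof}
Let $f$ be a $5$-face or $6$-face adjacent at $v$ to a $3$-face $t$.
Then $f$ sends at least $8.5$ to $v$.
It sends less than $10$ only if $\ell=8$ and $f$ is a $5$-face adjacent to a second $3$-face $t'$ not containing $v$.
In that case the face following $t$ around $v$ is not a $4$-face or a $3$-face, since it would give an $8$-cycle with $f,t$ or with $f,t,t'$.

If $v$ lies on a cap, then $m(v)\ge3$ and two gaps send at least $10$ each.
So $v$ receives at least $4m(v)+12$, which suffices.

Next suppose that $v$ lies on an active $4$-face $Q$ and is not enclosed, so again $m(v)\ge3$.
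The maximal sequence of $3$-faces and $4$-faces around $v$ containing $Q$ lies between two distinct gaps.
Consider either end of the sequence and the gap $g$ beyond it.
If the end is a $3$-face, then $g$ sends at least $10$ by the first paragraph.
If it is an inactive $4$-face, then it and $g$ send at least $7$ each.
If it is an active $4$-face, then $g$ is open or has length at least $\ell-1$, so $g$ sends at least $10$, or at least $9$ when $\ell=7$.
Since $Q$ sends at least $6$ when $\ell=7$, the total is again at least $4m(v)+12$.

In the remaining case every gap sends at least $7$, and a gap adjacent at $v$ to a filled face sends at least $8.5$.
This settles $m(v)\ge3$.
If $m(v)\le2$, each gap has filled faces on both sides or is followed by two $3$-faces, so it sends at least $10$.

For the last statement, either both gaps next to the sun send $10.5$, or one of them is a cap and $v$ receives at least $10.5+\frac{14}3+10$.
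\end{proof}

\begin{itemize}
\item[(R2)] For each run of $3$-faces at a vertex $v$, the cluster containing the run sends to $v$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[-] $28$ if $v$ is free and $m(v)=0$, and $18$ if $v$ is free and $m(v)=1$;
\item[-] $8$ if $v$ is free, $m(v)=2$, and there is no other run or the other run is a sun with ear $v$;
\item[-] $6$ if $\ell=7$, $v$ is free, $m(v)=2$, the run has at least two faces, and the other run is a sun of which $v$ is not an ear;
\item[-] $4$ in all other cases.
\end{itemize}
\end{itemize}

\subsection{Clusters}

\begin{claim}\label{clm:disk}
A cluster that is negative after (R2) is a disk, bounded by a cycle, with at most $\ell-1$ vertices.
\end{claim}

\begin{proof}
We first show that a disk of $3$-faces with at most eight vertices is Hamiltonian.
Cut it along the chords of its boundary.
Each part is a triangle, or is $3$-connected with at least five vertices, so it contains at most three of these chords.
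Theorem~\ref{thm:tutte} gives a cycle of the part through them.
This cycle spans the part, by the $3$-connectivity of the part and the $4$-connectivity of $H$.
The cycles combine into a Hamiltonian cycle of the disk.

Grow a disk $D$ in the cluster by adding faces that share two edges with $D$, or share one edge and have a new vertex.
By the above, $D$ never reaches $\ell$ vertices.
Suppose that the process stops before the cluster is exhausted.
Then some $3$-face $t=xyw$ shares only the edge $xy$ with $D$, and $w$ lies on the boundary of $D$.
The complement of $D\cup t$ consists of two holes, bounded by cycles of total length at most $\ell$.
Neither cycle is a triangle, since it would bound a $3$-face sharing two edges with $D$.
So $\ell=8$, $D$ is a triangulated $7$-gon, and both cycles have length four.
For the same reason neither hole contains a diagonal.

Since every triangle bounds a face, $w$ has degree two in $D$.
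Hence every edge bounding a hole lies on a $7$-cycle of $D\cup t$, and a further face of the cluster would create a chorded $8$-cycle.
Neither hole is a face, as its four neighbors would give an $8$-cycle with it.
By $4$-connectivity, every vertex on the boundary of a hole has a neighbor in that hole.
So the cluster has charge $84$ and eight runs, each costing at most $8$.
It is therefore not negative.
\end{proof}

In a disk cluster $D$, call a vertex \emph{closed} if it is paid $28$ or $18$, \emph{tight} if it is paid $8$, and \emph{loose} otherwise.
A closed vertex has $d^*=d_D$, and a tight vertex has $d^*=d_D+1$.
Neither kind lies in another cluster.
A \emph{tip} is a vertex of degree two in $D$; it is loose and is paid $4$.

\begin{claim}\label{clm:clusters}
Suppose that a cluster $D$ is negative after (R2).
Then $\ell=7$, its charge is $-2$, and it pays $6$ to exactly one vertex $v$.
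Moreover, $d_D(v)=3$, and $v$ has exactly two neighbors in a low triangle $T_v$ consisting of two closed vertices and one tight vertex of $D$.
\end{claim}

\begin{proof}
Let $Z$ be the set of closed vertices.
Call the other vertices \emph{attachments}, and let $s$ be their number.
Let $a$ count the loose vertices, $a'$ those paid $6$, and $z$ the closed vertices on the boundary.
A disk with $k$ boundary vertices and $i$ interior vertices has $k+2i-2$ faces, so the charge of $D$ is
\[
6s+4a-2a'-4z-28.
\]
If $i=0$, then $D$ has at least two tips, and three if it is a triangle.
This settles the case $Z=\emptyset$.

If $s\ge5$, then $z+i\le2$, and the charge is negative only when $s=5$, $z=i=1$, and $a=0$.
Then $D$ has twelve edges, so the seven values of $d^*$ sum to $29$.
The wheel around the interior vertex thus contains (C1) or (C2).

If $s\le3$ and $Z\ne\emptyset$, then $V(H)=V(D)$ by $4$-connectivity, and every free vertex is closed.
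So there are no suns, and $G^+$ is a $4$-connected planar graph on at most seven vertices: the octahedron or the pentagonal bipyramid.
In the first case $G$ is the basic sun, and in the second it contains (C2).

So $s=4$, $1\le|Z|\le\ell-5$, and the charge is $4(a-1-z)-2a'$.
Each component of $H[Z]$ is adjacent to all four attachments, so $H[Z]$ is connected by planarity.
The attachments divide the boundary into four \emph{sides}; a side is \emph{long} if it contains a closed vertex.
The only edges of $D$ between attachments are the sides that are not long.
By Euler's formula, the number of edges meeting $Z$ is $3|Z|+1-z+z'$, where $z'\le z$ is the number of long sides.
Since closed vertices have degree at least four, this leaves three cases.

\medskip\noindent\textit{Case 1: $Z$ induces a low path $u_1\cdots u_j$, and $z=z'$.}
Two opposite attachments $x,y$ are adjacent to all of $Z$.
The other two, $r$ and $r'$, are adjacent in $Z$ only to $u_1$ and to $u_j$, respectively.
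If $j=1$, then $D$ is a wheel, with $z=0$ and $a\ge2$ by (C1), or a fan, with $z=1$ and two tips.
Both are nonnegative.

Let $j\ge2$.
Exactly $z$ of the vertices $r,r'$ are tips, and each of these is adjacent to just one of $x,y$.
The charge is negative only if there is no other loose vertex, or there is one and it is paid $6$.

Suppose that there is none.
Then $x$ and $y$ are tight, and each of $r,r'$ is a tip or is low.
If $x$ or $y$ is adjacent to no tip, its neighbors in $D$ form a low path, and omitting an end if necessary gives (C2).
Otherwise each of $x,y$ is adjacent to one tip, which gives (C1) if $j=2$ and (C2) if $j=3$.

So there is exactly one other loose vertex $v$, and it is paid $6$.
Then $\ell=7$, $j=2$, and the charge is $-2$.
One of $x,y$ is tight, so by (C2) neither $r$ nor $r'$ is tight.
If $v=x$, then $r$ and $r'$ are tips, one adjacent to $x$ and one to $y$.
If $v=r$, then $r'$ is a tip, say adjacent to $x$.
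Up to symmetry these are the only possibilities, and in both $T_v=u_1u_2y$ is as claimed.

\medskip
In the other two cases $Z$ is a triangle $u_1u_2u_3$.
So $\ell=8$ and $a'=0$, and we must show that $a>z$.

\medskip\noindent\textit{Case 2: $Z$ is a low triangle, and one side is $ru_1u_2r'$.}
Then $r$ and $r'$ are tips.
The other attachments are a common neighbor $x$ of $u_1,u_3$ and a common neighbor $y$ of $u_2,u_3$.
If $xy$ is an edge of $D$, then $z=2$, and one of $x,y$ is loose by (C3).
Otherwise $z=3$, and both are loose by (C1).

\medskip\noindent\textit{Case 3: $u_1$ and $u_2$ are low, $u_3$ has degree five, and $z=z'$.}
The attachments are $p,q_1,t,q_2$ in cyclic order, where $p$ is adjacent to $u_1,u_2$, each $q_i$ to $u_i,u_3$, and $t$ to $u_3$.
If $q_i$ is an end of a long side, then it is loose, by (C2) at $u_3$.
If the side from $p$ to $q_i$ is not long, then $p$ or $q_i$ is loose, by (C3) at $u_i$.
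If both sides at $p$ are long, then $p$ is a tip.
So the loose vertices among $p,q_1,q_2$ outnumber the long sides at $p$.
At most one side at $t$ is long, and then $t$ is a tip.
Hence $a>z$.
\end{proof}

Call the vertex $v$ in Claim~\ref{clm:clusters} \emph{exceptional}, and lower the payment to it from $6$ to $4$.
Now every cluster is nonnegative.

\subsection{The Final Count}

When $\ell=7$, let $W$ be the set of free non-spare vertices that lie on a sun, are ears of no sun, and either have degree four in $H$ or are exceptional.
When $\ell=8$, let $W=\emptyset$.
Put $\tau=28/\ell$.
\begin{itemize}
\item[(R3)] A sun $P$ sends $14+\tau$ to each of its dummy vertices, $2\tau$ to its spare corner, and nothing to its ears.
To any other corner $v$ it sends $3.5$ if $\ell=8$.
If $\ell=7$, it sends $2d_P(v)$ when $v\in W$, and $2$ otherwise.
\end{itemize}
Dummy vertices are now nonnegative, by Claim~\ref{clm:caps}.
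Suppose that $e$ of the three edges of $P$ belong to $G$.
After paying its dummy vertices, $P$ has $14-\tau(3-e)$.
If $\ell=8$, it pays its corners at most $0,7,10.5,14$ for $e=0,1,2,3$, so it stays nonnegative.
If $\ell=7$, it has $2+4e$ and pays at most $4e$.
So it keeps at least $2$, and at least $4$ if some corner $v\notin W$ has $d_P(v)=2$.

\begin{claim}
Every free vertex $v$ of $H$ outside $W$ is nonnegative.
\end{claim}

\begin{proof}
We use Claim~\ref{clm:income}.
By (R2), we may assume that $v$ lies on a sun and $m(v)\in\{2,3\}$.

Let $m(v)=2$.
If the other run consists of $3$-faces, then the two runs send $8$, or at least $7.5$ when $\ell=8$.
Suppose that both runs are suns.
If $v$ is an ear of one, then $v$ is spare, since otherwise $d^*(v)\ge4$ would allow it to be made spare.
So it receives $2\tau$.
If $v$ is an ear of neither, then $\ell=8$ because $v\notin W$, and it receives $7$.

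Let $m(v)=3$.
A run of $3$-faces supplies the missing $4$, so suppose that all runs are suns.
Then $d^*(v)=3+\sum_P d_P(v)$, so $v$ is not an ear of all of them.
This suffices when $\ell=8$.
When $\ell=7$, there are at least two suns because $v\notin W$.
So all three gaps are adjacent to suns, and they send at least $30$.
\end{proof}

For $v\in W$, let $\delta(v)$ be the number of its $G$-neighbors in $V(H)$ that are not spare, reduced by one if $v$ is exceptional.
The gaps and clusters at $v$ send it at least $20$ if it lies on two suns, and at least $24$ if it lies on one.
Its suns send $2\delta(v)$ and $2\delta(v)-4$, respectively.
So $v$ has charge at least $2\delta(v)-8$.

\begin{itemize}
\item[(R4)] Each sun sends $2$ to each component of $G[W]$ that it meets.
\end{itemize}
Two corners of $P$ in $W$ are adjacent in $G$, or are both adjacent to a third corner with $d_P=2$.
Hence every sun can afford (R4).
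The next claim shows that each component then has nonnegative total charge.
Let $\sigma(X)$ be the number of suns meeting $X$.

\begin{claim}
Every component $K$ of $G[W]$ satisfies $\sum_{v\in K}(4-\delta(v))\le\sigma(K)$.
\end{claim}

\begin{proof}
Fix a spanning tree $S$ of $K$, and for $X\subseteq V(K)$ put
\[
\psi(X)=\sum_{v\in X}(3-\delta(v))+|E(S[X])|-\sigma(X).
\]
If the claim fails, then $\psi(V(K))\ge0$.
Take a minimal nonempty $X$ with $\psi(X)\ge0$.
We assign each edge of $S[X]$, and each sun meeting $X$, to one of its vertices in $X$, giving $v$ at most $c(v)=3-\delta(v)+d_{S[X]}(v)$ items.
This is possible by Hall's theorem: for every $Y\subseteq X$, the sum $\sum_{v\in Y}c(v)$ exceeds the number of items that must go to $Y$ by $\psi(X)-\psi(X\setminus Y)\ge0$.

Consider the triangles $T_v$ of the exceptional vertices $v\in X$.
They are disjoint from $W$ and from each other, and $v$ has no neighbor in any of them except $T_v$.
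Only the tight vertex of $T_v$ can have a neighbor in another such triangle, and it has at most one.
So their union has components consisting of one triangle, or of two joined by an edge.
Put weight $-2$ on the tight vertex and $1$ on the closed vertices of a triangle, reversing the signs on the second triangle of a pair.
Then $\lambda(v)\ne0$, so these components can be postponed.
Thus $v$ loses at most one color to its two neighbors in $T_v$.

Since $S[X]$ is a forest, we can order $X$ so that each of its edges is assigned to the later end.
Color $X$ in this order, each vertex avoiding its forbidden colors in the suns assigned to it.
A vertex $v$ loses at most $\delta(v)-d_{S[X]}(v)+c(v)=3$ colors.
By Claim~\ref{clm:effective}, $G$ has a reducible set, a contradiction.
\end{proof}

Only the roots remain; they started with $-84$.
The outer face keeps $14$, plus $3.5$ for each of its dummy vertices.
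An open face keeps $3.5$ for each of its vertices other than roots.
So each of the three root edges accounts for $3.5$, through its dummy vertex or through a free vertex of its open face.

Each root $v$ accounts for at least $2$ more.
Indeed, $v$ lies on an inner face containing no root edge.
It receives at least $2$ unless every such face is a sun with ear $v$.
In that case there is just one, and it lies between two open faces.
One of its edges at $v$ is not in $G$, and the dummy vertex on this edge accounts for a further $3.5$.

The total charge is therefore at least $-84+14+10.5+6>-56$.
This contradiction proves Theorem~\ref{thm:rooted}(c) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and Future Work}\label{sec:conclusion}

With the theorem of Deng and Zhu~\cite{deng}, Theorem~\ref{thm:main} shows that excluding chorded $\ell$-cycles makes a planar graph $4$-choosable for every $\ell$ from $4$ to $8$.
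A construction used by Gutner~\cite{gutner} and by Voigt and Wirth~\cite{vw} limits how far this can go.

\begin{proposition}
Some planar graph with no cycle longer than $16$ is not $4$-choosable.
\end{proposition}

\begin{proof}
Give $u$ the list $\{5,6,7,8\}$ and $v$ the list $\{9,10,11,12\}$.
For each $(\alpha,\beta)\in L(u)\times L(v)$, add seven vertices: a common neighbor $w$ of $u$ and $v$ with list $\{\alpha,\beta,1,2\}$, and triangles $x_iy_iz_i$ for $i\in\{1,2\}$.
Join $x_i$ to $u,v$, join $y_i$ to $u,w$, and join $z_i$ to $v,w$.
Give them the lists $\{\alpha,\beta,3,4\}$, $\{\alpha,i,3,4\}$, and $\{\beta,i,3,4\}$, respectively.
The graph is planar.
If $u,v,w$ receive $\alpha,\beta,i$, then only the colors $3$ and $4$ remain on $x_iy_iz_i$.
A cycle meets at most two of the seven-vertex sets, so it has length at most $16$.
\end{proof}

One seven-vertex set together with $u$ and $v$ has nine vertices.
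So the precoloring statement in Theorem~\ref{thm:main} fails for every $\ell\ge10$; among the lengths $\ell\ge5$, only $\ell=9$ is undecided for that statement.
For $4$-choosability itself, we have neither a proof nor a counterexample when $9\le\ell\le16$.

\begin{conjecture}
For each $\ell\in\{9,\dots,16\}$, every planar graph with no chorded $\ell$-cycle is $4$-choosable.
\end{conjecture}

\end{document}
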